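\documentclass[12pt,british]{article}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,url}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^{2}}
\newcommand{\dt}{\mathbb{D}^{2}}
\newcommand{\rp}{\mathbb{R}P^{2}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lhra}{\lhook\joinrel\longrightarrow}
\renewcommand{\to}{\longrightarrow}
\renewcommand{\mapsto}{\longmapsto}

\newtheoremstyle{res}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{res}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{com}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{com}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An explicit product decomposition of the homotopy fibre of $F_n(M)\lhra\prod_1^n M$ for $M=\St$ and $\rp$}
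\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{Let $n\geq 2$, let $M$ be $\St$ or $\rp$, and let $I_n$ be the homotopy fibre of the inclusion of the configuration space $F_n(M)$ in $\prod_1^n M$. Gon\c{c}alves and Guaschi proved that $I_n$ is homotopy equivalent to the product of $\Omega(\prod_1^{n-1}\St)$ with a configuration space of the disc if $M=\St$, and with an orbit configuration space of the open cylinder if $M=\rp$. We give a short proof of this theorem by writing down a homeomorphism from $I_n$ to the same product times a contractible space. The homeomorphism consists of a rotation followed by translations of the Riemann sphere. We then recover their formula for the boundary homomorphism $\pi_2(\prod_1^n M)\to\pi_1(I_n)$, for all $n$ and both surfaces at once, from a single explicit homotopy.}
\end{abstract}

\section{Introduction}\label{sec:intro}

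Let $M$ be a connected surface, and let $n\geq 1$. The $n$-tuples of pairwise distinct points of $M$ form the \emph{configuration space} $F_n(M)$, whose fundamental group is the \emph{pure braid group} $P_n(M)$. For the disc $\dt$, this is the Artin pure braid group $P_n$. Let $\iota_n\colon F_n(M)\to\prod_1^n M$ be the inclusion. The kernel of the homomorphism that it induces on fundamental groups was investigated by Birman~\cite{Bi}. It was determined by Goldberg~\cite{Gol} for closed surfaces other than the sphere $\St$ and the projective plane $\rp$, and by Gon\c{c}alves and Guaschi~\cite{GG1} for these two surfaces. In~\cite{GG2}, the latter authors went on to describe the \emph{homotopy fibre} of $\iota_n$. Given a basepoint $(w_1,\ldots,w_n)\in F_n(M)$, and writing $I=[0,1]$, this is the space:
\begin{equation}\label{eq:fibre}
I_n=\Bigl\{\gamma\colon I\to\prod_1^n M \;\Bigm|\; \gamma(0)\in F_n(M)\text{ and }\gamma(1)=(w_1,\ldots,w_n)\Bigr\}.
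\end{equation}
The purpose of this paper is to give direct proofs of their two principal theorems.

From now on, $n\geq 2$ and $M=\St$ (resp.\ $M=\rp$). We regard $\St$ as the Riemann sphere $\C\cup\{\infty\}$, with antipodal map $\tau(z)=-1/\overline{z}$. Let $G=\{\id\}$ (resp.\ $G=\ang{\tau}$), so that $M=\St/G$. Let $U$ be the complement in $\St$ of the $G$-orbit of $\infty$. Thus $U$ is the plane $\C$ (resp.\ the open cylinder $C=\C\setminus\{0\}$). The \emph{orbit configuration space} $F_{n-1}^G(U)$ consists of the $(n-1)$-tuples of points of $U$ that lie in pairwise distinct $G$-orbits~\cite{CX}. Its fundamental group, denoted by $R_{n-1}$, is $P_{n-1}$ if $M=\St$, and is called $G_{n-1}$ if $M=\rp$. Finally, let $\PP$ be the contractible space of paths $I\to\St$ that end at $\infty$.

\begin{thm}\label{th:main}
Let $n\geq 2$, and let $M=\St$ or $\rp$. There is a homeomorphism:
\[
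\Phi\colon I_n\to F_{n-1}^G(U)\times\Omega\Bigl(\prod_1^{n-1}\St\Bigr)\times\PP.
\]
In particular, $I_n$ is homotopy equivalent:
\begin{enumerate}[(a)]
\item to $F_{n-1}(\dt)\times\Omega(\prod_1^{n-1}\St)$, and to $K(P_{n-1},1)\times\Omega(\prod_1^{n-1}\St)$, if $M=\St$.
\item to $F_{n-1}^{\ang{\tau}}(C)\times\Omega(\prod_1^{n-1}\St)$, and to $K(G_{n-1},1)\times\Omega(\prod_1^{n-1}\St)$, if $M=\rp$.
\end{enumerate}
\end{thm}

Parts~(a) and~(b) are~\cite[Theorem~1]{GG2}. The proof given there passes through a chain of intermediate homotopy fibres. It first fixes the last point, using the Fadell-Neuwirth fibration and a comparison theorem for homotopy fibres that is proved in an appendix following a suggestion of Crabb. It then lifts to the sphere, by means of the $5$-Lemma and Whitehead's theorem (an explicit equivalence is supplied later in that paper), and finally replaces a null-homotopic map by a constant one. Golasi\'nski, Gon\c{c}alves and Guaschi~\cite{GGG} extended this method to other manifolds, using homotopy pull-backs and the same comparison theorem. See also the survey~\cite{GG3}.

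Theorem~\ref{th:main} is proved in Section~\ref{sec:type}. We keep from~\cite{GG2} the ideas of fixing the last point and of contracting its complement in $\St$, but we carry both out by homeomorphisms of the sphere. A time-dependent rotation makes the last path constant at $\infty$, and time-dependent translations then close the other paths into loops. Each operation is visibly reversible, so no comparison of homotopy fibres or of homotopy groups is required. The Fadell-Neuwirth fibration serves only to recognise the first factor as a $K(R_{n-1},1)$.

In Section~\ref{sec:boundary}, we compute the boundary homomorphisms of the homotopy fibration $I_n\to F_n(M)\to\prod_1^n M$. With the identifications given by $\Phi$ and described in Section~\ref{sec:ident}, they take the form:
\[
\partial_{n,2}\colon\Z^n\to R_{n-1}\times\Z^{n-1}\quad\text{and}\quad
\partial_{n,k}\colon\pi_k(\St)^n\to\pi_k(\St)^{n-1}\ \text{for $k\geq 3$.}
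\]
Let $\Theta\in R_{n-1}$ be the \emph{full twist}, represented by one anticlockwise turn of the base configuration about $0$, and let $\widehat{\tau}_n=(\Theta,0,\ldots,0)\in\pi_1(I_n)$.

\begin{thm}\label{th:boundary}
Let $n\geq 2$, and let $M=\St$ or $\rp$.
\begin{enumerate}[(a)]
\item We have $\widehat{\tau}_n^{\,2}=\partial_{n,2}(1,\ldots,1,-1)$, and more generally:
\[
\partial_{n,2}(m_1,\ldots,m_n)=(\Theta^{-2m_n},\,m_1+m_n,\ldots,m_{n-1}+m_n).
\]
\item If $k\geq 3$ then $\partial_{n,k}(y_1,\ldots,y_n)=(y_1-y_n,\ldots,y_{n-1}-y_n)$.
\end{enumerate}
\end{thm}

The first equality is~\cite[Theorem~3]{GG2}, as we explain in Remark~\ref{rem:dictionary}. It was obtained there by constructing two homotopies for $n=3$ (resp.\ $n=2$), checking case by case that the points do not collide, and reducing general $n$ to this situation by projections and changes of basepoint. Here all of the points are moved by the same rotation, so collisions cannot occur and the value of $n$ plays no part. The exact sequences of~\cite[Corollary~2]{GG2} and the first isomorphisms of~\cite[Proposition~4]{GG2} now follow.

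\begin{cor}\label{cor:exact}
Let $n\geq 2$, and let $M=\St$ or $\rp$.
\begin{enumerate}[(a)]
\item If $k\geq 3$, or if $M=\St$ and $n=k=2$, there is a split exact sequence:
\[
1\to\pi_k(F_n(M))\xrightarrow{(\iota_n)_{\#k}}\pi_k(\St)^n\xrightarrow{\partial_{n,k}}\pi_k(\St)^{n-1}\to 1.
\]
The image of $(\iota_n)_{\#k}$ is the diagonal if $k\geq 3$, and the anti-diagonal if $k=2$.
\item If $n\geq 3$ or $M=\rp$, there is an exact sequence:
\[
1\to\Z^n\xrightarrow{\partial_{n,2}}R_{n-1}\times\Z^{n-1}\to P_n(M)\xrightarrow{(\iota_n)_{\#1}}\pi_1(M)^n\to 1,
\]
and the kernel of $(\iota_n)_{\#1}$ is isomorphic to $R_{n-1}/\ang{\Theta^2}$.
\end{enumerate}
\end{cor}

Our tools are classical. The lifting of paths in Lemma~\ref{lem:lift} is a lifting function in the sense of Hurewicz~\cite{Hu}, and it is standard to trivialise a fibration by means of a group action. The action of $\SO$ on the configuration spaces of $\St$ and $\rp$ is a theme of the notes of Cohen and Pakianathan~\cite{CP}. The homotopy that proves Theorem~\ref{th:boundary}(a) is a form of Dirac's string trick~\cite{Ne}. No result of~\cite{GG2} or~\cite{GGG} is used in the proofs. We do not revisit the presentation, centre or semi-direct product decompositions of $G_n$ that are also obtained in~\cite{GG2}.

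\section{The homotopy type of $I_n$}\label{sec:type}

\subsection{Notation and preliminaries}\label{sec:notation}

Path spaces carry the compact-open topology, and $c\in\PP$ denotes the constant path. Two groups act continuously on $\St=\C\cup\{\infty\}$. The rotation group $\SO$ commutes with $\tau$, so it preserves the property of lying in distinct $G$-orbits. The group $\C$ acts by translations, with the convention that $\infty+z=\infty$.

Let $q\colon\St\to M$ be the quotient map. After applying a rotation, we may assume that $w_n=q(\infty)$. Set $a_n=\infty$, and choose $a_j\in q^{-1}(w_j)$ for $j<n$. Then $a=(a_1,\ldots,a_{n-1})$ belongs to $F_{n-1}^G(U)$, and we take it to be the basepoint. Since $q$ is a covering map, a path in $M$ that ends at $w_j$ has a unique lift that ends at $a_j$, and this lift depends continuously on the path. So~\eqref{eq:fibre} may be rewritten as:
\begin{equation}\label{eq:model}
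I_n=\left\{(\gamma_1,\ldots,\gamma_n)\in\prod_1^n(\St)^I\;\middle|\;
\begin{array}{l}
\gamma_j(1)=a_j\text{ for all $j$, and the points}\\
\gamma_j(0)\text{ lie in distinct $G$-orbits}
\end{array}\right\}.
\end{equation}

\begin{lem}\label{lem:lift}
There is a continuous map $\PP\times I\to\SO$, written $(\gamma,t)\mapsto g_\gamma(t)$, such that $g_\gamma(t)(\infty)=\gamma(t)$ and $g_\gamma(1)=g_c(t)=\id$ for all $\gamma\in\PP$ and $t\in I$.
\end{lem}

\begin{proof}
A fibre bundle over a paracompact Hausdorff space has the homotopy lifting property for all spaces~\cite[Corollary~2.7.14]{Sp}. Apply this to the circle bundle $\SO\to\St$, $g\mapsto g(\infty)$, and to the homotopy $(\gamma,t)\mapsto\gamma(t)$, whose value $\infty$ at $t=1$ we lift to $\id$. If $h_\gamma(t)$ is the resulting lift then $h_c(t)$ fixes $\infty$, and we take $g_\gamma(t)=h_\gamma(t)h_c(t)^{-1}$.
\end{proof}

\begin{rem}
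One may avoid this citation by giving a formula. For non-antipodal unit vectors $x,y\in\R^3$, let $r(x,y)$ be the reflection in $x^\perp$ followed by the reflection in $(x+y)^\perp$. This rotation sends $x$ to $y$, and $r(x,x)=\id$. Let $\delta\in(0,1]$ be the unique solution of $\delta+\max_{|s-t|\leq\delta}\|\gamma(s)-\gamma(t)\|=1$, which is a $2$-Lipschitz function of $\gamma$. Setting $t_l=\max(t,1-l\delta)$, we may take:
\[
g_\gamma(t)=\cdots r(\gamma(t_2),\gamma(t_3))\,r(\gamma(t_1),\gamma(t_2))\,r(\gamma(t_0),\gamma(t_1)).
\]
The factor $r(\gamma(t_l),\gamma(t_{l+1}))$ is trivial if $l\delta\geq 1$, so the product is locally finite, and hence continuous.
\end{rem}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the description~\eqref{eq:model} of $I_n$, and we base the loops of $\Omega(\prod_1^{n-1}\St)$ at $(0,\ldots,0)$. Given $(\gamma_1,\ldots,\gamma_n)\in I_n$, let $g=g_{\gamma_n}$, and for $1\leq j<n$, set:
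\begin{equation}\label{eq:Phi}
x_j=g(0)^{-1}(\gamma_j(0))\quad\text{and}\quad
\omega_j(t)=g(t)^{-1}(\gamma_j(t))-(1-t)x_j-ta_j.
\end{equation}
The rotation $g(0)^{-1}$ sends $(\gamma_1(0),\ldots,\gamma_n(0))$ to $(x_1,\ldots,x_{n-1},\infty)$, so the latter points lie in distinct $G$-orbits. This says precisely that $x=(x_1,\ldots,x_{n-1})$ belongs to $F_{n-1}^G(U)$. In particular $x_j\in\C$, so $\omega_j$ is well defined. Further, $\omega_j(0)=x_j-x_j=0$ and $\omega_j(1)=a_j-a_j=0$, so $\omega=(\omega_1,\ldots,\omega_{n-1})$ is a based loop. We define $\Phi(\gamma_1,\ldots,\gamma_n)=(x,\omega,\gamma_n)$.

Conversely, given $(x,\omega,\gamma_n)$, let $g=g_{\gamma_n}$, and for $1\leq j<n$, set:
\begin{equation}\label{eq:Psi}
\gamma_j(t)=g(t)\bigl(\omega_j(t)+(1-t)x_j+ta_j\bigr).
\end{equation}
Then $\gamma_j(1)=a_j$, and $(\gamma_1(0),\ldots,\gamma_n(0))$ is the image of $(x_1,\ldots,x_{n-1},\infty)$ by the rotation $g(0)$, so $(\gamma_1,\ldots,\gamma_n)\in I_n$. The maps defined by~\eqref{eq:Phi} and~\eqref{eq:Psi} are continuous by Lemma~\ref{lem:lift}. They leave $\gamma_n$, and therefore $g$, unchanged, so they are mutually inverse. Thus $\Phi$ is a homeomorphism.

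Since $\PP$ is contractible, we obtain the first equivalence of~(b), and also that of~(a), because $\C$ is homeomorphic to the interior of $\dt$, and shrinking the disc shows that $F_{n-1}(\C)$ and $F_{n-1}(\dt)$ are homotopy equivalent.

It remains to recall why the manifold $F_{n-1}^G(U)$ is a $K(R_{n-1},1)$. It is connected, being the complement in $\prod_1^{n-1}U$ of finitely many closed submanifolds of codimension $2$. It is a covering space of $F_{n-1}(N)$, where $N=M\setminus\{w_n\}$. By the theorem of Fadell and Neuwirth~\cite{FaN}, for $m\geq 2$, forgetting the last point defines a fibre bundle $F_m(N)\to F_{m-1}(N)$ whose fibre is $N$ with $m-1$ points removed. This fibre and $N$ both have the homotopy type of a graph. By induction on $m$, we have $\pi_k(F_m(N))=0$ for all $k\geq 2$, and so the same is true of $F_{n-1}^G(U)$.
\end{proof}

\section{The boundary homomorphism}\label{sec:boundary}

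\subsection{Identification of the groups}\label{sec:ident}

Let $k\geq 2$. Since $q$ is a covering map and $\St$ is simply connected, we may identify $\pi_k(M,w_j)$ with $\pi_k(\St,a_j)=\pi_{k-1}(\Omega(\St,a_j))$, and this group with $\pi_k(\St)$. If $k=2$, a loop $s\mapsto f(s,\cdot)$ in $\Omega(\St,a_j)$ is identified with the degree of $f\colon I^2/\partial I^2\to\St$, where $I^2$ is oriented by the coordinates $(s,t)$ and $\St$ by its complex structure. The boundary homomorphism $\partial_{n,k}$ is induced by the inclusion of $\prod_{j=1}^n\Omega(\St,a_j)$ in the space~\eqref{eq:model}. By Theorem~\ref{th:main}, $\Phi$ identifies $\pi_{k-1}(I_n)$ with $\pi_{k-1}(F_{n-1}^G(U))\times\pi_k(\St)^{n-1}$, where the first factor is $R_{n-1}$ if $k=2$, and is trivial otherwise.

If $\gamma_n=c$, and $\gamma_j$ is a loop at $a_j$ for all $j<n$, then~\eqref{eq:Phi} reduces to $x_j=a_j$ and $\omega_j=\gamma_j-a_j$. Translations are homotopic to the identity, so:
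\begin{equation}\label{eq:first}
\partial_{n,k}(y_1,\ldots,y_{n-1},0)=(1,y_1,\ldots,y_{n-1}).
\end{equation}
The analogue of this equality in a more general setting appears in~\cite{GGG}. It remains to understand $\partial_{n,k}$ on the last factor.

\subsection{Proofs of Theorem~\ref{th:boundary} and Corollary~\ref{cor:exact}}\label{sec:proofboundary}

\begin{proof}[Proof of Theorem~\ref{th:boundary}]\mbox{}
\begin{enumerate}[(a)]
\item By~\eqref{eq:first}, it suffices to prove that $\widehat{\tau}_n^{\,2}=\partial_{n,2}(1,\ldots,1,-1)$. For $(s,t)\in I^2$, let:
\[
u=(1-t)e^{2\pi is}+t\quad\text{and}\quad v=(1-t)e^{4\pi is}+t.
\]
Here $s$ is the parameter of a loop in $I_n$, and $t$ is that of the paths $\gamma_j$. The element $\Theta^2$ is represented by $s\mapsto e^{4\pi is}a$, so by~\eqref{eq:Psi}, $\widehat{\tau}_n^{\,2}$ is represented by $(va_1,\ldots,va_{n-1},\infty)$. For $\zeta$ in the closed unit disc, consider the M\"obius transformation:
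\[
\rho_\zeta(z)=\frac{\overline{\zeta}z+b}{-bz+\zeta},\quad\text{where $b=\sqrt{1-|\zeta|^2}$.}
\]
Its matrix lies in $\operatorname{SU}(2)$, so it is a rotation. If $|\zeta|=1$ then $\rho_\zeta(z)=\zeta^{-2}z$, and in particular $\rho_1=\id$. For $r\in I$, let:
\[
H_r=\bigl(\rho_\zeta(va_1),\ldots,\rho_\zeta(va_{n-1}),\rho_\zeta(\infty)\bigr),\quad\text{where $\zeta=1-r+ru$.}
\]
If $t=1$ or $s\in\{0,1\}$ then $u=v=1$, so $H_r=(a_1,\ldots,a_n)$. If $t=0$ then $H_r$ is the image of $(a_1,\ldots,a_n)$ by the rotation $z\mapsto\rho_\zeta(e^{4\pi is}z)$, so its coordinates lie in distinct $G$-orbits. Hence $(H_r)_{r\in I}$ is a based homotopy of loops in $I_n$, and $H_0$ represents $\widehat{\tau}_n^{\,2}$.

If $r=1$ and $t=0$, this rotation is the identity. So $H_1$ is a loop in $\prod_{j=1}^n\Omega(\St,a_j)$, and $\widehat{\tau}_n^{\,2}=\partial_{n,2}(d_1,\ldots,d_n)$, where $d_j$ is the degree of the $j$\textsuperscript{th} coordinate of $H_1$.

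For each $z\in\C$, the map $f_z(s,t)=\rho_u(vz)$ sends $\partial I^2$ to $z$. It depends continuously on $z$, so $d_j=\deg f_{a_j}=\deg f_0$ for all $j<n$. Now $f_0=\sqrt{1-|u|^2}/u$. On the open square, this is the composition of three orientation-preserving homeomorphisms:
\begin{itemize}
\item the map $(s,t)\mapsto u$ onto the open unit disc, which sweeps it out by the chords that end at $1$, and has Jacobian $2\pi(1-t)(1-\cos 2\pi s)>0$.
\item the radial map $u\mapsto u/\sqrt{1-|u|^2}$ onto $\C$.
\item the map $z\mapsto 1/z$ onto $\St\setminus\{0\}$.
\end{itemize}
Thus $d_1=\cdots=d_{n-1}=1$. Finally, $\rho_u(\infty)=\rho_u(\tau(0))=\tau\circ f_0$, and $\tau$ has degree $-1$, so $d_n=-1$.

\item Let $k\geq 3$. The maps $\SO\to\St$ given by $g\mapsto g(a_j)$, $1\leq j\leq n$, are homotopic to each other, and are circle bundles. So they all induce the same isomorphism $\pi_k(\SO)\to\pi_k(\St)$. Since $g\mapsto(q(g(a_1)),\ldots,q(g(a_n)))$ takes its values in $F_n(M)$, the diagonal of $\pi_k(\St)^n$ is contained in the image of $(\iota_n)_{\#k}$, which is the kernel of $\partial_{n,k}$. We conclude by subtracting $(y_n,\ldots,y_n)$ from $(y_1,\ldots,y_n)$ and applying~\eqref{eq:first}.\qedhere
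\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Consider the long exact sequence in homotopy of $I_n\to F_n(M)\to\prod_1^n M$. If $k\geq 3$ then $\partial_{n,k}$ is split surjective by~\eqref{eq:first}, and its kernel is the diagonal by Theorem~\ref{th:boundary}(b). In particular, $(\iota_n)_{\#k}$ is injective for all $k\geq 2$. If $M=\St$ and $n=2$ then $R_1$ is trivial, and $\partial_{2,2}(m_1,m_2)=m_1+m_2$. This proves~(a).

Under the hypothesis of~(b), $\Theta$ has infinite order, since the map from $F_{n-1}^G(U)$ to $\C\setminus\{0\}$ given by $x\mapsto x_1-x_2$ if $M=\St$, and by $x\mapsto x_1$ if $M=\rp$, sends it to a generator of the fundamental group. By Theorem~\ref{th:boundary}(a), $\partial_{n,2}$ is therefore injective, with image $\ang{\Theta^2}\times\Z^{n-1}$. As $I_n$ is path connected, $(\iota_n)_{\#1}$ is surjective, and~(b) follows by exactness.
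\end{proof}

\begin{rem}\label{rem:dictionary}
To compare Theorem~\ref{th:boundary}(a) with~\cite[Theorem~3]{GG2}, equip the unit sphere of $\R^3$ with the coordinate $z=(X-iY)/(1+Z)$. The points $\widetilde{x}_0$, $\widetilde{z}_0$ and $-\widetilde{z}_0$ of that paper become $1$, $0$ and $\infty$, and its basepoint corresponds to taking $(a_1,\ldots,a_n)$ to be $(\widetilde{x}_0,\ldots,\widetilde{x}_{n-3},\widetilde{z}_0,-\widetilde{z}_0)$ (resp.\ $(\widetilde{x}_0,\ldots,\widetilde{x}_{n-2},-\widetilde{z}_0)$). The loop that defines $\widehat{\tau}_n$ there turns the first $n-1$ points once anticlockwise about $0$, and joins them to their basepoints by paths in $\C$. A linear homotopy of these paths shows that it represents our $\widehat{\tau}_n$.

The generator $\widetilde{\lambda}_{\widetilde{x}_0}$ of~\cite{GG2} is given by a family of circles through $1$. Their arcs inside the unit disc sweep it out in the same sense as the chords used above, so it has degree $1$. The other generators $\widetilde{\lambda}$ are derived from it by orientation-preserving homeomorphisms, followed in the case of $\widetilde{\lambda}_{-\widetilde{z}_0}$ by $\tau$ and the reversal of one parameter, so they also have degree $1$. If $M=\rp$ then $\lambda_{x_j}=q_{\#}(\widetilde{\lambda}_{\widetilde{x}_j})$, while $\lambda_{z_0}=q_{\#}(\widetilde{\lambda}_{\widetilde{z}_0})$ lifts at $\infty$ to a class of degree $-1$, because $q\circ\tau=q$. Our element $(1,\ldots,1,-1)$ is therefore equal to:
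\[
\widetilde{\lambda}_{\widetilde{x}_0}+\cdots+\widetilde{\lambda}_{\widetilde{x}_{n-3}}+\widetilde{\lambda}_{\widetilde{z}_0}-\widetilde{\lambda}_{-\widetilde{z}_0}
\qquad(\text{resp.\ }\lambda_{x_0}+\cdots+\lambda_{x_{n-2}}+\lambda_{z_0}),
\]
which is the element that appears in~\cite[Theorem~3]{GG2}.
\end{rem}

\end{document}
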